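\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\suf}{suf}
\DeclareMathOperator{\set}{set}
\DeclareMathOperator{\occ}{occ}

\begin{document}

\title{Rewriting marked occurrences in consecutive pattern avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khoroshkin and Shapiro, and independently Nakamura, showed that two collections of consecutive patterns are equidistributed if they can be matched so that lengths, linkages and sets of overlapping entries agree. We give a short proof for arbitrary collections. Mark some occurrences in a permutation and rearrange the entries of each into the matching pattern. The hypothesis says that these rearrangements never conflict, and the binomial theorem finishes the proof. No clusters, recurrences or posets are needed. As applications we keep track of the positions of occurrences, recover the graph criterion of Khoroshkin and Shapiro, and treat words with repeated letters.
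\end{abstract}

\maketitle

\section{Introduction}

Since the work of Elizalde and Noy \cite{EN1}, a basic question about consecutive patterns has been to decide which of them have the same distribution; see the survey \cite{El}. The standard sufficient condition is the main theorem of Khoroshkin and Shapiro \cite{KS}, found independently by Nakamura \cite{Na}. In this note we prove that theorem in full by one substitution rule and one check involving two occurrences. The proof relies on no outside result. Our terminology mostly follows \cite{KS}.

\subsection{Notation and definitions}

For a word $w$ with distinct integer entries, $\set(w)$ is its set of entries, and $\pre_k(w)$ and $\suf_k(w)$ are the words formed by its first and its last $k$ entries. The \emph{standardization} $\st[w]$ is the permutation whose entries are in the same relative order as those of $w$. For $\pi\in S_l$ and $V=\{v_1<\dots<v_l\}$ put
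\[
\pi[V]=v_{\pi(1)}v_{\pi(2)}\dots v_{\pi(l)}.
\]
This is the only word with set of entries $V$ and standardization $\pi$. For instance, $231[\{4,6,9\}]=694$.

A \emph{window} is an interval of positions. It is an \emph{occurrence} of the pattern $\pi$ in a permutation $\sigma$ if the word standing in it has standardization $\pi$. Given a collection of patterns $\varPi$, let $\occ_\varPi(\sigma)$ be the number of occurrences of its members in $\sigma$. Collections $\varPi_1$ and $\varPi_2$ are \emph{strongly c-Wilf equivalent} if $\occ_{\varPi_1}$ and $\occ_{\varPi_2}$ have the same distribution on $S_n$ for every $n$.

\begin{remark}
As in \cite{KS}, all collections are \emph{reduced}: no member occurs in another member. Hence no occurrence is contained in a different one. Collections may be infinite.
\end{remark}

Let $\pi,\pi'$ have lengths $l,l'$, and let $1\le k\le\min(l,l')$. A \emph{linkage} of $(\pi,\pi')$ of length $l+l'-k$ is a permutation of that length which begins with an occurrence of $\pi$ and ends with an occurrence of $\pi'$. The two occurrences share $k$ entries, so the existence of such a linkage implies
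\begin{equation}\label{eq:overlap}
\st[\suf_k(\pi)]=\st[\pre_k(\pi')].
\end{equation}

\begin{theorem}[\cite{KS,Na}]\label{th:main}
Let $\pi\mapsto\bar\pi$ be a bijection $\varPi_1\to\varPi_2$ with the following properties for all $\pi,\pi'\in\varPi_1$.
\begin{itemize}
\item {\rm (lengths):} $\pi$ and $\bar\pi$ have the same length.
\item {\rm (linkages):} $(\pi,\pi')$ and $(\bar\pi,\bar\pi')$ have linkages of exactly the same lengths.
\item {\rm (overlapping sets):} whenever \eqref{eq:overlap} holds,
\begin{equation}\label{eq:sets}
\set(\suf_k(\pi))=\set(\suf_k(\bar\pi))
\quad\text{and}\quad
\set(\pre_k(\pi'))=\set(\pre_k(\bar\pi')).
\end{equation}
\end{itemize}
Then $\varPi_1$ and $\varPi_2$ are strongly c-Wilf equivalent.
\end{theorem}

The case of one pattern whose occurrences can share at most one entry was conjectured by Elizalde and settled in \cite{DKh} and \cite{DR}. The proofs of the general statement in \cite{KS} and \cite{Na} first reduce it to counting clusters by the Goulden--Jackson method \cite{GJ}. They then derive a recurrence for the cluster numbers, refined by the entries at one end of a cluster, and observe that it depends only on the overlaps. For a single pattern, Dwyer and Elizalde \cite{DE} strengthened the conclusion by prescribing the positions of the occurrences. They work with a refined cluster method and the cluster posets of \cite{EN2}. Rastegar \cite{Ra} treated a single pattern by a probabilistic argument for words, which he then transferred to permutations.

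Several ideas used below come from earlier work. Marking occurrences and shifting the variable by $1$ is the inclusion--exclusion step that underlies \cite{GJ}. Auli and Elizalde \cite{AE} combine this step with changing the occurrences at prescribed positions, for particular patterns in inversion sequences. Blitvi\'c, Kammoun and Steingr\'{\i}msson \cite[\S\,3]{BKS} permute segments of a permutation covered by one pattern with a constant overlap. In the language of \cite{DKh,EN2,DE}, the effect of our rule on a cluster amounts to an isomorphism of cluster posets.

The simplification here comes from defining the substitution through the \emph{set of values} in each window and applying it to the whole permutation at once. The only thing left to check is that two windows agree where they meet. The cluster decomposition, its generating function identity, the recurrences and the posets all drop out, and arbitrary collections take no more work than one pattern.

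The proof is in \S\,2. The extensions in \S\,3 are not needed for it.

\section{Proofs}\label{sec:proofs}

A \emph{$\varPi$-marked permutation} is a pair $(\sigma,M)$, where $M$ is any subset of the set of occurrences of members of $\varPi$ in $\sigma$. Under the hypotheses of Theorem~\ref{th:main}, we transform a $\varPi_1$-marked permutation by the following rule.
\begin{quote}
\emph{Simultaneously in all windows of $M$, replace the word $\pi[V]$ standing in the window by $\bar\pi[V]$. Leave all other positions unchanged.}
\end{quote}

\begin{theorem}\label{th:rule}
The rule defines a bijection $(\sigma,M)\mapsto(\bar\sigma,M)$ from the $\varPi_1$-marked permutations of length $n$ to the $\varPi_2$-marked permutations of length $n$.
\end{theorem}

\begin{proof}
We first check that the replacements do not conflict. Suppose that two distinct marked windows share $k\ge1$ positions. Neither contains the other, so they carry words $\pi[V]$ and $\pi'[V']$ with
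\[
\suf_k(\pi[V])=\pre_k(\pi'[V'])=:u.
\]
Together they standardize to a linkage of $(\pi,\pi')$. Hence \eqref{eq:sets} holds, and $(\bar\pi,\bar\pi')$ has a linkage of the same length. The two replacements fill the shared positions with
\[
x=\suf_k(\bar\pi[V])\qquad\text{and}\qquad y=\pre_k(\bar\pi'[V']).
\]
By \eqref{eq:sets}, $\set(x)=\set(u)=\set(y)$. By \eqref{eq:overlap} for the pair $(\bar\pi,\bar\pi')$, $\st[x]=\st[y]$. Therefore $x=y$.

So the rule produces a well-defined word $\bar\sigma$ of length $n$. Each marked window keeps its set of entries and the other entries stay in place, so $\bar\sigma$ contains all of $1,\dots,n$. Thus $(\bar\sigma,M)$ is a $\varPi_2$-marked permutation.

A linkage of $(\bar\pi,\bar\pi')$ likewise gives one of $(\pi,\pi')$ of the same length, and hence gives \eqref{eq:sets}. The same argument therefore applies to the rule $\bar\pi[V]\mapsto\pi[V]$, and the two rules undo each other in every window.
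\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Give $(\sigma,M)$ the weight $t^{|M|}$. Each occurrence is either marked or not, so Theorem~\ref{th:rule} yields
\[
\sum_{\sigma\in S_n}(1+t)^{\occ_{\varPi_1}(\sigma)}
=\sum_{\sigma\in S_n}(1+t)^{\occ_{\varPi_2}(\sigma)}.
\]
Replace $t$ by $t-1$ and compare coefficients.
\end{proof}

\begin{remark}
Reducedness was used once, to exclude nested windows, and it cannot be dropped. The obvious bijection from $\{132,\,134652\}$ to $\{132,\,134562\}$ has the three properties in Theorem~\ref{th:main}. However, $134652$ contains $132$ and $134562$ does not, so the numbers of avoiding permutations of length $6$ differ by one.
\end{remark}

\subsection{Case of a single pattern}
We illustrate the rule on the pair $\pi=143265987$, $\bar\pi=134265897$ from \cite{KS}. In the first row below, the windows $[1,9]$ and $[6,14]$ are occurrences of $\pi$, and we mark both. The bars enclose the shared positions.
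\[
\begin{array}{c@{\qquad}ccccc|cccc|ccccc}
\sigma     &1&4&3&2&6&5&9&8&7&11&10&14&13&12\\
\bar\sigma &1&3&4&2&6&5&8&9&7&11&10&13&14&12
\end{array}
\]
Each window prescribes the entries $\{5,7,8,9\}$ in the relative order $1342$ for the shared positions, so both write $5\,8\,9\,7$ there.

The marks matter. Rewriting \emph{all} occurrences of $\pi$ in an unmarked permutation is not injective, since it sends both $\pi$ and $\bar\pi$ to $\bar\pi$.

\section{Applications}

The bijection of Theorem~\ref{th:rule} does not move the marked windows, so it gives more than Theorem~\ref{th:main}. Let $E_\varPi(\sigma)$ be the set of pairs $(d,\pi)$ such that $\pi\in\varPi$ occurs in $\sigma$ starting at position $d$. For one pattern the next statement is due to Dwyer and Elizalde \cite{DE}; see also \cite[\S\,3]{El}.

\begin{corollary}\label{cor:positions}
Assume the hypotheses of Theorem~\ref{th:main}. Let $E$ be a set of pairs $(d,\pi)$ with $\pi\in\varPi_1$, and put $\bar E=\{(d,\bar\pi):(d,\pi)\in E\}$. Then for every $n$
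\[
\#\{\sigma\in S_n:E_{\varPi_1}(\sigma)=E\}=\#\{\sigma\in S_n:E_{\varPi_2}(\sigma)=\bar E\}.
\]
\end{corollary}

\begin{proof}
Give a marked occurrence of $\pi\in\varPi_1$ starting at $d$ the weight $t_{d,\pi}$, and give the same weight to a marked occurrence of $\bar\pi\in\varPi_2$ starting at $d$. Theorem~\ref{th:rule} yields
\[
\sum_{\sigma\in S_n}\ \prod_{(d,\pi)\in E_{\varPi_1}(\sigma)}(1+t_{d,\pi})
=\sum_{\sigma\in S_n}\ \prod_{(d,\bar\pi)\in E_{\varPi_2}(\sigma)}(1+t_{d,\pi}).
\]
Replace each $t_{d,\pi}$ by $t_{d,\pi}-1$ and compare coefficients.
\end{proof}

\subsection{Case of isomorphic graphs}
In \cite{KS}, Theorem~\ref{th:main} is deduced from a criterion stated in terms of a directed multigraph $\mathcal G(\varPi)$. The same rule proves this criterion too.

Let all patterns have length at least $2$. A vertex of $\mathcal G(\varPi)$ is a permutation that is the standardization both of a proper prefix of some pattern and of a proper suffix of some pattern. An edge is a triple $(\pi,k,k')$, with $\pi\in\varPi$ of length $l>k,k'$, such that $\st[\pre_k(\pi)]$ and $\st[\suf_{k'}(\pi)]$ are vertices. It goes from the former to the latter and has the label
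\[
\bigl(\set(\pre_k(\pi)),\ \set(\suf_{k'}(\pi));\ l\bigr).
\]
A \emph{$q$-cluster} is a marked permutation whose $q$ marked windows cover all positions, each window meeting the next.

\begin{proposition}[\cite{KS}]
Suppose that there is an isomorphism $\mathcal G(\varPi_1)\to\mathcal G(\varPi_2)$ preserving edge labels. Then $\varPi_1$ and $\varPi_2$ are strongly c-Wilf equivalent, and they have equally many $q$-clusters of length $n$ for all $n$ and $q$.
\end{proposition}

\begin{proof}
Let the windows of a $\varPi_1$-marked permutation be $W_1,\dots,W_q$ from left to right, carrying the words $\pi_j[V_j]$. Put $k_0=k_q=1$ and $k_j=\max(1,|W_j\cap W_{j+1}|)$ for $0<j<q$. The edges $(\pi_j,k_{j-1},k_j)$ form a walk in $\mathcal G(\varPi_1)$. Its image is a walk with the same labels, so its edges have the form $(\tau_j,k_{j-1},k_j)$. Replace every $\pi_j[V_j]$ by $\tau_j[V_j]$.

On $W_j\cap W_{j+1}$ the two replacements have the same set of entries, because labels are preserved. They have the same standardization, because the image is a walk. Hence they agree. This suffices, since a position lying in two windows lies in all the windows between them.

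As in Theorem~\ref{th:rule}, the result is a $\varPi_2$-marked permutation with the same windows. Its walk is the image walk, so the inverse isomorphism undoes the replacement. We obtain a bijection that preserves the set of marked windows. It restricts to clusters, and the equivalence follows as in the proof of Theorem~\ref{th:main}.
\end{proof}

\subsection{Case of repeated letters}
Now let $\sigma$ be a word that may have repeated letters. The patterns are still permutations, so the letters within one occurrence are distinct. The following statement extends the theorem of \cite{Ra} on words to collections of patterns and to a fixed multiset of letters.

\begin{proposition}
Corollary~\ref{cor:positions} remains true if $S_n$ is replaced by the set of arrangements of any fixed multiset of $n$ positive integers.
\end{proposition}

\begin{proof}
Only two steps in the proof of Theorem~\ref{th:rule} change.

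First, the subword covered by two overlapping windows may have equal letters. No two equal letters lie in the same window, so breaking ties arbitrarily still gives a linkage.

Second, we must show that the multiset of letters is preserved. List the marked windows as $W_1,\dots,W_q$ from left to right and put $W_0=\varnothing$. The rule preserves the set of letters in $W_j$, and also in $W_j\cap W_{j-1}$, since $\set(x)=\set(u)$ in that proof. Hence it preserves the set of letters in $W_j\setminus W_{j-1}$. These differences partition the positions covered by marked windows, and the other letters do not move.
\end{proof}

\begin{thebibliography}{EN2}

\bibitem[AE]{AE} J.~S.~Auli and S.~Elizalde, \emph{Consecutive patterns in inversion sequences}, arXiv:1904.02694.

\bibitem[BKS]{BKS} N.~Blitvi\'c, M.~S.~Kammoun and E.~Steingr\'{\i}msson, \emph{Permutations, pattern covers, posets and positivity. Part I: Patterns and posets}, arXiv:2610.29846.

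\bibitem[DKh]{DKh} V.~Dotsenko and A.~Khoroshkin, \emph{Shuffle algebras, homology, and consecutive pattern avoidance}, Algebra Number Theory \textbf{7} (2013), 673--700.

\bibitem[DR]{DR} A.~Duane and J.~Remmel, \emph{Minimal overlapping patterns in colored permutations}, Electron. J. Combin. \textbf{18}(2) (2011), P25.

\bibitem[DE]{DE} T.~Dwyer and S.~Elizalde, \emph{Wilf equivalence relations for consecutive patterns}, Adv. in Appl. Math. \textbf{99} (2018), 134--157.

\bibitem[El]{El} S.~Elizalde, \emph{A survey of consecutive patterns in permutations}, arXiv:1504.07265.

\bibitem[EN1]{EN1} S.~Elizalde and M.~Noy, \emph{Consecutive patterns in permutations}, Adv. in Appl. Math. \textbf{30} (2003), 110--125.

\bibitem[EN2]{EN2} S.~Elizalde and M.~Noy, \emph{Clusters, generating functions and asymptotics for consecutive patterns in permutations}, Adv. in Appl. Math. \textbf{49} (2012), 351--374.

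\bibitem[GJ]{GJ} I.~P.~Goulden and D.~M.~Jackson, \emph{An inversion theorem for cluster decompositions of sequences with distinguished subsequences}, J. London Math. Soc. (2) \textbf{20} (1979), 567--576.

\bibitem[KS]{KS} A.~Khoroshkin and B.~Shapiro, \emph{Using homological duality in consecutive pattern avoidance}, Electron. J. Combin. \textbf{18}(2) (2011), P9; arXiv:1009.5308.

\bibitem[Na]{Na} B.~Nakamura, \emph{Computational approaches to consecutive pattern avoidance in permutations}, arXiv:1102.2480.

\bibitem[Ra]{Ra} R.~Rastegar, \emph{Consecutive pattern containment and c-Wilf equivalence}, arXiv:2304.14733.

\end{thebibliography}

\end{document}
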